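\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, mathtools, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Kum}{\mathrm{Kum}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
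\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\ch}{ch}

\title[Weil fourfolds and K3 surfaces in Kummer varieties]{Weil fourfolds with discriminant 1 and K3 surfaces in varieties of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hodge conjecture for all powers of abelian fourfolds of Weil type with discriminant 1. It rests on an explicit sheaf of rank 2 and the boundedness of semistable sheaves, and it uses neither hyper-K\"ahler geometry nor deformation theory. We also show that a variety $K$ of generalized Kummer type contains its associated K3 surface $S_K$. This yields short proofs of Floccari's theorems on algebraic cycles on $S_K\times K$ and on the powers of $S_K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a variety of $\Kum^n$-type, $n\geq 2$, that is, a projective deformation of Beauville's generalized Kummer variety of dimension $2n$ (\cite{Bea}). Up to isomorphism, exactly one K3 surface $S_K$ has transcendental lattice Hodge isometric to $H^2_{\tr}(K,\ZZ)(2)$, where $(2)$ means that the Beauville--Bogomolov form is doubled. The Kuga--Satake construction links both $K$ and $S_K$ to an abelian fourfold of Weil type with discriminant $1$. The purpose of this article is to give simpler proofs of the three main results of Floccari's paper \cite{Flo}.

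\begin{theorem}\label{thm:cycle}
For every $K$ of $\Kum^n$-type, some algebraic cycle on $S_K\times K$ induces a Hodge isometry $H^2_{\tr}(S_K,\QQ)\xrightarrow{\sim}H^2_{\tr}(K,\QQ)(2)$.
\end{theorem}

\begin{theorem}\label{thm:K3}
For every $K$ of $\Kum^n$-type:
\begin{enumerate}[label=(\roman*)]
\item the Kuga--Satake embedding of $S_K$ is induced by an algebraic cycle;
\item all Hodge classes on all powers of $S_K$ are algebraic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
If $A$ is an abelian fourfold of Weil type with discriminant $1$, all Hodge classes on all powers of $A$ are algebraic.
\end{theorem}

In \cite{Flo} each theorem is deduced from the previous one. Thus Theorem \ref{thm:main} comes at the end of a chain which includes Markman's hyperholomorphic sheaves \cite{Mar23} and results of O'Grady \cite{OG}, Voisin \cite{Voi}, Varesco \cite{Var} and Foster \cite{Fos}. Floccari and Fu \cite{FF} found a second proof, through singular OG6-varieties, their double covers of $\mathrm{K}3^{[3]}$-type, and again the Kuga--Satake correspondence of a K3 surface. The algebraicity of the Hodge--Weil classes on $A$ itself, due to Markman \cite{Mar23}, has also been obtained from semiregular sheaves in \cite{Mar25}, and by van Geemen and Rapagnetta \cite{vGR} from the birational geometry of $\mathrm{K}3^{[3]}$-type manifolds. Much more general statements are the subject of the recent preprints \cite{OAI1, OAI2}, the first of which depends on the Hodge conjecture for CM abelian varieties.

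We prove Theorem \ref{thm:main} first, without using any of these works. The idea is as follows. A complete family of Weil fourfolds with discriminant $1$ contains infinitely many divisors parametrizing products $X\times\hat X$ of an abelian surface and its dual. On such a product, we extend the ideal of the two coordinate surfaces by the Poincar\'e bundle. After a normalization we get a semistable sheaf whose Hilbert polynomial is \emph{the same on all of these divisors}. By boundedness, one projective Quot scheme contains all these sheaves, and so it surjects onto the base of the family. The second Chern classes of the sheaves which it parametrizes give the Hodge--Weil classes. A short argument with Zarhin's theorem then handles all powers of all members of the family at once.

Our sheaf and its Chern class are modelled on Markman's relative Ext sheaf and Cayley class \cite[\S\S10--11]{Mar23}, taken for ideal sheaves of a single point. Products of abelian surfaces are also the starting point of \cite{Mar23, FF, vGR}. The difference is that those papers deform a geometric object away from such a product, while we compare infinitely many products. For the passage to powers, related results on K3 surfaces are in \cite{Var, OAI3}.

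For the other two theorems, we replace the $\mathrm{K}3^{[m]}$-type subvariety of $K$ studied in \cite{Flo} by a surface: we show that $S_K$ itself embeds in $K$. The local multiplicity computations, the moduli spaces of sheaves on $S_K$, the standard conjectures for $\mathrm{K}3^{[m]}$-type and the results of \cite{Var} are then no longer needed. We do keep the results on $K$ alone which are imported in \cite{Flo}: that of Foster for Theorem \ref{thm:cycle}, and in addition those of O'Grady, Markman and Voisin for Theorem \ref{thm:K3}.

\section{Hodge groups}

\subsection{}\label{subsec:weil}
We recall the definitions, following \cite[\S5]{vG}. Fix an integer $e\geq1$ and let $k=\QQ(\sqrt{-e})\subset\CC$. An abelian fourfold of Weil type is an abelian fourfold $A$ with an embedding $k\subset\End(A)_\QQ$ for which both eigenspaces of $k$ in the tangent space have dimension $2$, together with a polarization $h$ such that $z^*h=|z|^2h$ for $z\in k$.

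On the $4$-dimensional $k$-vector space $M=H_1(A,\QQ)$ there is a unique Hermitian form $\psi$ with $\operatorname{Im}\psi=\sqrt e\,h$. It has signature $(2,2)$, and the discriminant of $A$ is its determinant modulo norms from $k$. By Landherr's theorem, the discriminant is $1$ if and only if $\psi\cong\langle1,1,-1,-1\rangle$. On $W=M\otimes_k\CC=H_1(A,\RR)$, the complex structure of $A$ is the operator $I_\Pi$ which equals $i$ on a $\psi$-positive plane $\Pi\subset W$ and $-i$ on $\Pi^\perp$.

The Hodge--Weil classes are the elements of $\bigwedge^4_kH^1(A,\QQ)\subset H^4(A,\QQ)$. They form a line over $k$, on which $z^*$ acts as $z^4$. Hence they are all algebraic as soon as a non-zero one is. By a theorem of Weil (\cite[Theorems 6.11, 6.12]{vG}), for very general $\Pi$ the Hodge classes in $H^4(A,\QQ)$ are spanned by $h^2$ and the Hodge--Weil classes.

\subsection{}\label{subsec:groups}
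For an abelian variety $A$, let $\Hg(A)\subset\GL(H_1(A,\CC))$ be the group of complex points of its Hodge group, and let $G(A)\supset\Hg(A)$ be the subgroup fixing all algebraic classes on all powers of $A$. Abelian varieties satisfy the standard conjectures (\cite{Kle}), so the homological motives generated by $A$ form a semisimple Tannakian category (\cite[Theorem 4.1]{Ara}). Consequently, every $G(A)$-invariant rational class on a power of $A$ is algebraic. The Hodge conjecture for all powers of $A$ thus follows from the equality $G(A)=\Hg(A)$.

We shall use Zarhin's theorem (\cite{Zar}, \cite[Chapter 3, \S3]{Huy}). It states that if $T$ is an irreducible polarized rational Hodge structure of K3-type, then $E=\End_{\mathrm{Hdg}}(T)$ is a totally real or CM field, adjunction acts on $E$ as complex conjugation, and $\Hg(T)$ is the identity component of the centralizer of $E$ in $\mathrm{O}(T_\CC)$.

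\begin{proposition}\label{prop:powers}
Let $A$ be a Weil fourfold with discriminant $1$ whose Hodge--Weil classes are algebraic. Then $G(A)=\Hg(A)$.
\end{proposition}

\begin{proof}
The group $G=G(A)$ commutes with $k$, and it fixes $h$ and the Hodge--Weil classes. Therefore $G\subset\SL(W)$, acting on $M\otimes_\QQ\CC=W\oplus W^\vee$.

We recall a construction of Lombardo \cite{Lom}. Choose an orthogonal $k$-basis of $M$ with squares $1,1,-1,-1$, and let $\mathrm{vol}\in\bigwedge_k^4M$ be its exterior product. The rule $x\wedge *y=\psi(x,y)\,\mathrm{vol}$ defines a $k$-antilinear operator $*$ on $\bigwedge_k^2M$, and one checks on the basis that $*^2=1$. Its fixed space $V$ is a $6$-dimensional rational representation of $\mathrm{SU}(M,\psi)$ with $V_\CC=\bigwedge^2W$, on which $\psi$ restricts to a rational symmetric form. The decomposition
\[
V_\CC=\textstyle\bigwedge^2\Pi\ \oplus\ (\Pi\otimes\Pi^\perp)\ \oplus\ \bigwedge^2\Pi^\perp,
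\]
on whose summands $\psi$ is positive, negative and positive, makes $V$ a polarized Hodge structure of K3-type. The kernel of $\SL(W)\to\SO(V_\CC)$ is $\{\pm1\}$, which lies in $\Hg(A)$. So it suffices to show that $G$ acts on $V_\CC$ through $\Hg(V)$.

The representations
\[
V_\CC=\textstyle\bigwedge^2W,\qquad \bigwedge^2V_\CC\cong\mathfrak{sl}(W),\qquad \bigwedge^3V_\CC\cong\Sym^2W\oplus\Sym^2W^\vee
\]
of $\SL(W)$ all embed in $(W\oplus W^\vee)^{\otimes2}\subset H^2(A\times A,\CC)$. By the Lefschetz $(1,1)$-theorem, \emph{$G$ fixes every $\Hg(V)$-invariant vector of $\bigwedge^jV_\CC$ for $j\leq3$.}

Taking $j=1$, we see that $G$ acts through $\SO(T_\CC)$, where $T\subset V$ is the orthogonal complement of the Hodge classes. We apply Zarhin's theorem to $T$.
\begin{itemize}
\item If $E=\QQ$, then $\Hg(T)=\SO(T_\CC)$ and we are done.
\item If $E$ is CM, it is generated by its purely imaginary elements, which are invariant vectors of $\mathfrak{so}(T)=\bigwedge^2T$. Hence $G$ centralizes $E$. The centralizer of $E$ in $\mathrm O(T_\CC)$ is a product of general linear groups, so it equals $\Hg(T)$.
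\item If $E\neq\QQ$ is totally real, then $\Hg(T)=\prod\SO(T_\sigma)$, where the $T_\sigma\subset T_\CC$ are the eigenspaces of $E$. These have dimension at least $3$: in dimension $1$ the Hodge group would be trivial, and in dimension $2$ its commutant would be larger than $E\otimes\CC$. As $\dim T\leq6$, there are two of them, of dimension $3$. The group $G$ fixes both lines $\bigwedge^3T_\sigma$ pointwise, so it acts through $\prod\SO(T_\sigma)$. \qedhere
\end{itemize}
\end{proof}

\section{Some sheaves of rank 2 on products of abelian surfaces}

\subsection{}\label{subsec:product}
Fix integers $b,e\geq1$ and put $d=b^2+e$. Let $X=U_\RR/U$ be an abelian surface with $\End(X)=\ZZ$ and a polarization $H$ of type $(1,d)$, viewed as an alternating form on $U$. Then $\hat X=U_\RR/U^\vee$, where $U^\vee$ is the dual lattice with respect to $H$. For vectors $(u,u')$, $(v,v')$ of $U\oplus U^\vee$, the forms
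\[
H(u,v),\qquad dH(u',v'),\qquad H(u,v')+H(u',v)
\]
define classes $H$, $\hat H$, $P$ on $J=X\times\hat X$. Here $\hat H$ is the dual polarization, again of type $(1,d)$, and $P$ is the class of the Poincar\'e bundle $\cP$. As $\NS(J)=\NS(X)\oplus\NS(\hat X)\oplus\End(X)$, these three classes are a $\ZZ$-basis of $\NS(J)$. The class
\[
h=H+\hat H+bP
\]
is ample because $d>b^2$. Our goal in this section is the next statement, in which the point is that the polynomial does not involve $b$.

\begin{proposition}\label{prop:sheaf}
There is a torsion-free sheaf $\cF$ on $J$, slope semistable with respect to $h$, such that $\ch_2(\cF)\notin\QQ h^2$ and $\chi(\cF(mh))=2(em^2-12)^2$ for all $m$.
\end{proposition}

\subsection{}
Define a symmetric bilinear form on $\NS(J)$ by
\[
\langle D,D\rangle=daa'-c^2\qquad\text{for } D=aH+a'\hat H+cP.
\]
Thus $\langle h,h\rangle=e$ and $\langle P,h\rangle=-b$. Choose linear holomorphic coordinates $z_1,z_2$ on $U_\RR$ such that $H=i\sum dz_j\wedge d\bar z_j$, and denote by $w_1,w_2$ the same coordinates on the second factor of $J$. Then $D$ is represented by $D_1+D_2$, where $D_j$ is the $(1,1)$-form in the variables $z_j,w_j$ with matrix $\left(\begin{smallmatrix}a&c\\c&da'\end{smallmatrix}\right)$. We have
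\[
D_j^2=2\langle D,D\rangle\,\Theta_j,\qquad \Theta_j=(i\,dz_j\wedge d\bar z_j)\wedge(i\,dw_j\wedge d\bar w_j).
\]
From $(H+\hat H)^4=24d^2$ we get $\int_J\Theta_1\wedge\Theta_2=1$, whence
\begin{equation}\label{eq:intersection}
D^4=24\langle D,D\rangle^2,\qquad \int_J\Theta_1\wedge D\wedge D'=2\langle D,D'\rangle.
\end{equation}
Differentiating the first identity gives $D'\cdot D^3=24\langle D,D\rangle\langle D',D\rangle$. In particular, the $h$-degree of a class $D$ is $24e\langle D,h\rangle$.

\subsection{}
Let $Z=(X\times0)\cup(0\times\hat X)$, with its reduced structure, and consider the exact sequence
\[
\Ext^1(\cI_Z,\cP)\to\Ext^2(\cO_Z,\cP)\to H^2(J,\cP).
\]
The last space has dimension $1$. The middle one is dual to $H^2(Z,\cP^{-1}|_Z)$, which has dimension $2$, since $\cP$ is trivial on both components of $Z$ and these meet in a point. Hence there exists a non-split extension
\begin{equation}\label{eq:extension}
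0\to\cP\to\cE\to\cI_Z\to0.
\end{equation}
The sheaf $\cE$ is torsion-free of rank $2$, with $c_1(\cE)=P$ and $c_2(\cE)=[Z]$.

\begin{lemma}\label{lem:stable}
The sheaf $\cE$ is slope stable with respect to $h$.
\end{lemma}

\begin{proof}
Let $\cL\subset\cE$ be a saturated subsheaf of rank $1$, and write $c_1(\cL)=-D$ with $D=aH+a'\hat H+cP$. We must show that $\langle2D+P,h\rangle>0$. If $\cL=\cP$, this number is $b$.

Otherwise $\cL$ injects into $\cI_Z$, so $D$ is effective or zero. Suppose that $D=0$. Then $\cI_Z/\cL$ is supported in codimension at least $2$, so $\Ext^1(\cI_Z/\cL,\cP)=0$ and the map $\Ext^1(\cI_Z,\cP)\to\Ext^1(\cL,\cP)$ is injective. But this map kills the class of \eqref{eq:extension}, a contradiction. Therefore $D$ has positive degree with respect to $H+\hat H$, which means that the integer $s=a+a'$ is at least $1$.

By Whitney's formula,
\[
[Z]+D\cdot(D+P)=c_2(\cL)+c_2(\cE/\cL).
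\]
The right-hand side is effective or zero, because $\cL$ and $\cE/\cL$ are torsion-free of rank $1$. The form $\Theta_1$ is non-negative on every complex surface in $J$, and it vanishes on both components of $Z$. So \eqref{eq:intersection} gives $\langle D,D+P\rangle\geq0$, that is, $c^2+c\leq daa'$. It follows that $(2c+1)^2\leq ds^2+1$, and hence
\[
b^2(2c+1)^2\leq(d-1)(ds^2+1)<d^2s^2.
\]
We conclude that $\langle2D+P,h\rangle=ds-b(2c+1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sheaf}]
Let $\cF=[2]^*\cE\otimes\cP^{-2}$, where $[2]$ is multiplication by $2$ on $J$. As $[2]^*h=4h$, this sheaf is slope semistable by Lemma \ref{lem:stable} and \cite[Lemma 3.2.2]{HL}.

Expanding $(h+tP)^4=24(e-2bt-t^2)^2$, we find $h^4=24e^2$, $h^2P^2=16b^2-8e$ and $P^4=24$. Moreover $[Z]\cdot h^2=4d$, $[Z]\cdot P=0$ and $[Z]^2=2$. The class $\gamma=\frac14P^2-[Z]$ therefore satisfies
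\[
\gamma\cdot h^2=4b^2-2e-4d=-6e,\qquad \gamma^2=\tfrac72.
\]
It is not a multiple of $h^2$, since $(\gamma^2)(h^4)\neq(\gamma\cdot h^2)^2$. From $\ch(\cE)=\exp(P)+1-[Z]+[\mathrm{pt}]$ we obtain
\[
\ch(\cF)=[2]^*\bigl(\ch(\cE)\exp(-P/2)\bigr)=[2]^*\bigl(2+\gamma+\tfrac98[\mathrm{pt}]\bigr)=2+16\gamma+288[\mathrm{pt}].
\]
By Riemann--Roch, $\chi(\cF(mh))=2e^2m^4-48em^2+288$.
\end{proof}

\section{Abelian fourfolds of Weil type with discriminant 1}

\subsection{}
Let $R=\ZZ[\sqrt{-e}]$ and $\Lambda=R^4\subset\CC^4$. On $\CC^4$ consider the bilinear forms $\omega_1=x_1y_2-x_2y_1$, $\omega_2=x_3y_4-x_4y_3$ and $\omega=\omega_1+\omega_2$, and put
\[
\psi(x,y)=\sqrt{-e}\;\omega(x,\bar y),\qquad h(x,y)=\operatorname{Re}\omega(x,\bar y).
\]
The Hermitian form $\psi$ on $k^4$ has signature $(2,2)$ and determinant $e^2$. The $\psi$-positive planes form a connected open subset $\cD$ of the $4$-dimensional Grassmannian $\mathrm{Gr}(2,\CC^4)$. Each $\Pi\in\cD$ defines a Weil fourfold $A_\Pi=(\CC^4,I_\Pi)/\Lambda$ polarized by $h$. By \S\ref{subsec:weil}, every Weil fourfold with field $k$ and discriminant $1$ is isogenous to some $A_\Pi$.

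Let $\Gamma$ be the group of $R$-linear isometries of $\Lambda$ which are the identity modulo $3$. It is standard that $B=\Gamma\backslash\cD$ is a smooth irreducible quasi-projective variety, and that the $A_\Pi$ are the fibres of an abelian scheme $\mathcal A\to B$ with a relatively ample line bundle $\cO(1)$ of class $2h$; see for instance \cite[proof of Theorem 4.8]{Del}.

\subsection{}
We next locate the products of \S\ref{subsec:product} in this family. For an integer $b\geq1$, put $\beta=b+\sqrt{-e}$, so that $d=\beta\bar\beta$. Consider
\[
\eta_b=\omega_1+(\beta/\bar\beta)\,\omega_2,\qquad \cD_b=\{\Pi\in\cD\ :\ \eta_b|_\Pi=0\}.
\]

\begin{lemma}\label{lem:divisors}
\begin{enumerate}[label=(\roman*)]
\item $\cD_b$ is a smooth connected hypersurface of $\cD$. For very general $\Pi\in\cD_b$, the pair $(A_\Pi,h)$ is isomorphic to a pair $(J,h)$ as in \S\ref{subsec:product}.
\item No proper closed analytic subset of $\cD$ contains all the $\cD_b$.
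\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $U=\ZZ^2\oplus\bar\beta\ZZ^2\subset\Lambda$. Its real span $U_\RR$ is a real form of $\CC^4$; let $\tau$ be the corresponding conjugation. On $U$, both $\omega(x,\bar y)$ and $\eta_b(x,y)$ coincide with $H=h|_U$, an alternating form of type $(1,d)$. Hence $\psi(x,y)=\sqrt{-e}\;\eta_b(x,\tau y)$ on $\CC^4$. So $\Pi$ lies in $\cD_b$ if and only if $\tau\Pi=\Pi^\perp$, that is, if and only if $I_\Pi$ preserves $U_\RR$. This identifies $\cD_b$ with the $3$-dimensional Siegel space of complex structures on $U_\RR$ polarized by $H$. In particular, the surface $X=U_\RR/U$ has $\End(X)=\ZZ$ for very general $\Pi\in\cD_b$.

The dual lattice is $U^\vee=\ZZ^2\oplus\beta^{-1}\ZZ^2$. Since $R=\ZZ+\ZZ\beta=\ZZ+\ZZ\bar\beta$, we have $\Lambda=U\oplus\beta U^\vee$. Thus $(u,u')\mapsto u+\beta u'$ is an isomorphism $X\times\hat X\to A_\Pi$. Under it $h$ becomes $H+bP+\hat H$, because
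\[
h(u+\beta u',v+\beta v')=H(u,v)+b\bigl(H(u,v')+H(u',v)\bigr)+dH(u',v').
\]

(ii) The numbers $\beta/\bar\beta$ are pairwise distinct. Hence, for $b\neq b'$, the intersection $\cD_b\cap\cD_{b'}$ consists of the planes isotropic for both $\omega_1$ and $\omega_2$. These are the sums of a positive line in $\CC^2\oplus0$ and a positive line in $0\oplus\CC^2$, and they form a non-empty surface. So the $\cD_b$ are infinitely many distinct irreducible hypersurfaces through a common point. They would all be irreducible components of any proper analytic subset containing them, but the components of an analytic set are locally finite.
\end{proof}

\subsection{}
We use the boundedness theorem of Maruyama and Simpson (\cite[Theorem 3.3.7]{HL}): given a projective morphism of schemes of finite type over $\CC$ with a relatively ample line bundle, the slope semistable sheaves on its fibres with a fixed Hilbert polynomial form a bounded family.

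\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{subsec:groups} and Proposition \ref{prop:powers}, it suffices to show that the Hodge--Weil classes of every $A_\Pi$ are algebraic.

For each $b\geq1$ and each very general $\Pi\in\cD_b$, Proposition \ref{prop:sheaf} provides a slope semistable sheaf $\cF$ on $A_\Pi$. All these sheaves have the same Hilbert polynomial. By boundedness, there are integers $m$, $N$ such that each of them is a quotient of $\cO(-m)^{\oplus N}$ on its fibre. They thus define points of a single relative Quot scheme, which is projective over $B$.

Consider the finitely many connected components of this scheme which contain one of these points. The union of their images is closed in $B$, and its preimage in $\cD$ contains every $\cD_b$. By Lemma \ref{lem:divisors} this union is $B$. As $B$ is irreducible, one of these components, say $Q$, surjects onto $B$.

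The second Chern characters of the sheaves parametrized by $Q$ form a locally constant section of the local system of fourth cohomology groups over $Q$, and so does $h^2$. The two sections are linearly independent at one point of $Q$, hence at all points. Therefore every $A_\Pi$ carries an algebraic class in $H^4(A_\Pi,\QQ)$ which is not a multiple of $h^2$. By \S\ref{subsec:weil}, the Hodge--Weil classes are then algebraic on the very general fibre of $\mathcal A\to B$. By specialization of cycles, they are algebraic on every fibre.
\end{proof}

\section{K3 surfaces in varieties of generalized Kummer type}

\subsection{}
As in \cite{Flo}, we consider an involution acting trivially on $H^2$, but we select a $2$-dimensional component of its fixed locus rather than the largest one. The components of such fixed loci are described by Kamenova, Mongardi and Oblomkov \cite{KMO} in terms of free orbits and rigid punctual subschemes; the case we need is proved directly below. For $n=2$ our surface is the one used in \cite{HT, Flo}.

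\begin{proposition}\label{prop:embedding}
For every $K$ of $\Kum^n$-type there is a closed embedding $\iota\colon S_K\hookrightarrow K$ such that $\iota^*\colon H^2(K,\ZZ)(2)\to H^2(S_K,\ZZ)$ is a primitive embedding of lattices. It restricts to a Hodge isometry of transcendental lattices.
\end{proposition}

\begin{proof}
\textbf{Step 1: the surface.} By Gauss's theorem on triangular numbers, we can write $n-1=\sum_{j=1}^3a_j(a_j+1)/2$ with $a_j\geq0$. Let $X$ be an abelian surface, and let $\fm_1,\fm_2,\fm_3$ be the ideals of three distinct $2$-torsion points. The ideal $\prod\fm_j^{a_j}$ defines a subscheme $\zeta$ of length $n-1$, whose sum in $X$ is a $2$-torsion point. The fibre $K_0$ of the sum map $X^{[n+1]}\to X$ over this point is a translate of the generalized Kummer variety, and $-1$ induces an involution $\sigma$ of $K_0$. By \cite{Bea},
\[
H^2(K_0,\ZZ)=H^2(X,\ZZ)\oplus\ZZ\xi.
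\]
Here $\alpha\in H^2(X,\ZZ)$ corresponds to the class induced by $\sum\mathrm{pr}_j^*\alpha$ through the symmetric product, and $-\xi$ is the first Chern class of the tautological bundle $\cO^{[n+1]}$. The Beauville--Bogomolov form $q$ extends the intersection form of $X$. We see that $\sigma$ acts trivially on $H^2(K_0,\ZZ)$; in particular it is symplectic.

For $x\notin X[2]$, the subscheme $\zeta\cup\{x,-x\}$ is fixed by $\sigma$. The tangent space of $X^{[n+1]}$ at this point is
\[
T_xX\oplus T_{-x}X\oplus\textstyle\bigoplus_j\Hom(\fm_j^{a_j},\cO_X/\fm_j^{a_j}).
\]
For $a\geq1$, the space $\Hom(\fm^a,\cO_X/\fm^a)$ has dimension $a(a+1)$ by smoothness of the Hilbert scheme. It thus equals its subspace $\Hom_\CC(\fm^a/\fm^{a+1},\fm^{a-1}/\fm^a)$, on which $\sigma$ acts as $-1$. So the invariant tangent space has dimension $2$, and the closure $S_0$ of the set of these subschemes is a connected component of the fixed locus. Hence $S_0$ is a smooth symplectic surface birational to $X/\pm1$, and it is therefore the Kummer surface of $X$.

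Automorphisms acting trivially on $H^2$ extend to all deformations over simply connected bases (\cite[Theorem 2.1]{HT}), and the fixed locus of a fibrewise involution is smooth and proper over the base. Following a chain of such deformations from $K_0$ to $K$, we deform $\iota_0\colon S_0\hookrightarrow K_0$ to an embedding $\iota\colon S\hookrightarrow K$ of a K3 surface. Parallel transport identifies $\iota^*$ with $\iota_0^*$.

\textbf{Step 2: the form.} Let $\widetilde X$ be the blow-up of $X$ along $X[2]$, and let $\pi\colon\widetilde X\to S_0$ be the double cover. Classically, $\pi_*$ embeds $H^2(X,\ZZ)(2)$ primitively in $H^2(S_0,\ZZ)$ (\cite[VIII.5]{BHPV}). The composition $\widetilde X\to S_0\to X^{(n+1)}$ lifts to the map $x\mapsto(x,-x,\text{constant})$ into $X^{n+1}$. For $\alpha\in H^2(X,\ZZ)$ we thus have $\pi^*\iota_0^*\alpha=2\alpha=\pi^*\pi_*\alpha$, and so
\begin{equation}\label{eq:restriction}
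\iota_0^*\alpha=\pi_*\alpha.
\end{equation}
The quadratic form $v\mapsto(\iota_0^*v)^2$ on $H^2(K_0,\CC)$ vanishes on the periods of small deformations of $K_0$, because a holomorphic $2$-form on a surface has square zero. By the local Torelli theorem, these periods fill an open subset of the irreducible quadric $q=0$. The form is therefore a multiple of $q$, and it equals $2q$ by \eqref{eq:restriction}.

\textbf{Step 3: primitivity.} Choose $p\in X[2]$ outside $\zeta$. The unions of $\zeta$ with a subscheme of length $2$ supported at $p$ form a curve $C\cong\mathbb P^1$ in $S_0$. This curve is contracted in $X^{(n+1)}$, so it is orthogonal to $\iota_0^*H^2(X,\ZZ)$. The bundle $\cO^{[n+1]}|_C$ is the sum of a trivial bundle and the universal quotient $\cO_C(1)$ of $\fm_p/\fm_p^2$, so $\xi\cdot C=-1$.

Suppose that $\iota_0^*(\alpha+t\xi)$ is integral, with $\alpha\in H^2(X,\QQ)$ and $t\in\QQ$. Intersecting with $C$ shows that $t\in\ZZ$. Then $\pi_*\alpha$ is integral, and hence so is $\alpha$.

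Thus $\iota^*\colon H^2(K,\ZZ)(2)\to H^2(S,\ZZ)$ is a primitive embedding of lattices and a morphism of Hodge structures. The transcendental lattice is the smallest primitive sublattice whose complexification contains $H^{2,0}$, so $\iota^*$ maps $H^2_{\tr}(K,\ZZ)$ onto $H^2_{\tr}(S,\ZZ)$. As $S$ has Picard rank at least $16$, it is determined by its transcendental lattice (\cite[Chapter 16, Corollary 3.8]{Huy}), and $S\cong S_K$.
\end{proof}

\subsection{}
Let $\ell$ be an ample class on $K$. By Foster's theorem \cite[Theorem 1.1]{Fos}, the inverse $\lambda$ of the Lefschetz isomorphism $\ell^{2n-2}\colon H^2(K,\QQ)\to H^{4n-2}(K,\QQ)$ is induced by an algebraic cycle.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
By the Fujiki relation and Proposition \ref{prop:embedding}, there is a rational number $c\neq0$ such that
\[
\int_K\ell^{2n-2}\cdot v\cdot v'=2c\,q(v,v')=c\int_K\iota_*\iota^*v\cdot v'
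\]
for all $v\in H^2_{\tr}(K,\QQ)$ and $v'\in H^2(K,\QQ)$. Hence $c\,\iota_*\iota^*v=\ell^{2n-2}v$. On transcendental parts, the algebraic correspondence $c\,\lambda\circ\iota_*$ is therefore the inverse of the Hodge isometry $\iota^*$.
\end{proof}

\subsection{}
For the last proof we need two facts on the Kuga--Satake variety $\KS(K)$ of $H^2(K,\QQ)_{\mathrm{prim}}$. By O'Grady \cite{OG} and Markman \cite{Mar23}, it is isogenous to a power of a Weil fourfold $A$ with discriminant $1$. By Voisin \cite[Theorem 0.5]{Voi}, the Kuga--Satake embedding $H^2(K,\QQ)_{\mathrm{prim}}\hookrightarrow H^2(\KS(K)^2,\QQ)$ is algebraic.

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Let $T=H^2_{\tr}(S_K,\QQ)$; we omit Tate twists. The homological motive of $S_K$ is the sum of Tate motives and of a motive with realization $T$. Theorem \ref{thm:cycle} and the facts just recalled give an injective algebraic map $\kappa\colon T\to H^2(Y,\QQ)$, where $Y$ is a power of $A$, of dimension $g$ say. Its transpose $\kappa^t\colon H^{2g-2}(Y,\QQ)\to T$ is algebraic and surjective.

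As polarizable Hodge structures are semisimple, we can choose morphisms of Hodge structures $\rho$ and $s$ with $\rho\circ\kappa=\mathrm{id}_T$ and $\kappa^t\circ s=\mathrm{id}_T$. The composition $s\circ\rho$ is a Hodge class on $Y\times Y$, so it is algebraic by Theorem \ref{thm:main}. Then $\rho=\kappa^t\circ(s\circ\rho)$ is algebraic too. So the transcendental motive of $S_K$ is a direct summand of the motive of $Y$, and Theorem \ref{thm:main} implies the Hodge conjecture for all products $S_K^i\times A^j$. This contains (ii).

Doubling a quadratic form changes neither its even Clifford algebra nor the Kuga--Satake Hodge structure on it. Hence $\KS(S_K)$ and $\KS(K)$ are both isogenous to powers of the Kuga--Satake variety of $T$ (\cite[Chapter 4, \S2]{Huy}), and $\KS(S_K)$ is an isogeny factor of a power of $A$. Every Hodge class on $S_K\times\KS(S_K)^2$ is therefore algebraic, which gives (i).
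\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} D. Arapura, \emph{Motivation for Hodge cycles}, Adv. Math. 207 (2006).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{Del} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Lecture Notes in Math. 900, Springer, 1982.

\bibitem{Flo} S. Floccari, \emph{K3 surfaces associated with varieties of generalized Kummer type}, Geom. Topol. 30 (2026), 1129--1154.

\bibitem{FF} S. Floccari, L. Fu, \emph{The Hodge conjecture for Weil fourfolds with discriminant 1 via singular OG6-varieties}, arXiv:2504.13607.

\bibitem{Fos} J. Foster, \emph{The Lefschetz standard conjectures for IHSMs of generalized Kummer deformation type in certain degrees}, Eur. J. Math. 10 (2024).

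\bibitem{vG} B. van Geemen, \emph{An introduction to the Hodge conjecture for abelian varieties}, in Lecture Notes in Math. 1594, Springer, 1994.

\bibitem{vGR} B. van Geemen, A. Rapagnetta, \emph{Hyperk\"ahler sixfolds, abelian fourfolds of Weil type and a Hodge class}, arXiv:2607.18341.

\bibitem{HT} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{KMO} L. Kamenova, G. Mongardi, A. Oblomkov, \emph{Fixed loci of symplectic automorphisms of $K3^{[n]}$ type and $n$-Kummer type manifolds}, arXiv:2308.14692.

\bibitem{Kle} S. Kleiman, \emph{Algebraic cycles and the Weil conjectures}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

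\bibitem{Lom} G. Lombardo, \emph{Abelian varieties of Weil type and Kuga-Satake varieties}, Tohoku Math. J. 53 (2001).

\bibitem{Mar23} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023).

\bibitem{Mar25} E. Markman, \emph{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.

\bibitem{OG} K. O'Grady, \emph{Compact tori associated to hyperk\"ahler manifolds of Kummer type}, Int. Math. Res. Not. (2021).

\bibitem{OAI1} OpenAI, \emph{Weil classes and Hodge classes on abelian powers}, preprint, github.com/openai/math, 2026.

\bibitem{OAI2} OpenAI, \emph{Algebraicity of Kuga--Satake correspondences for K3 surfaces} and \emph{The rational Hodge conjecture for products of K3 surfaces}, preprints, github.com/openai/math, 2026.

\bibitem{OAI3} OpenAI, \emph{Algebraic Kuga--Satake correspondences and Hodge conjectures on a K3 quadratic locus}, preprint, github.com/openai/math, 2026.

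\bibitem{Var} M. Varesco, \emph{The Hodge conjecture for powers of K3 surfaces of Picard number 16}, arXiv:2203.09778.

\bibitem{Voi} C. Voisin, \emph{Footnotes to papers of O'Grady and Markman}, Math. Z. 300 (2022).

\bibitem{Zar} Yu. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983).

\end{thebibliography}

\end{document}
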